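\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
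\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Simultaneous non-vanishing in prime level]{Simultaneous non-vanishing of two dihedral\\ Rankin--Selberg $L$-functions in prime level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a ring class character $\chi$ of an imaginary quadratic field and a ring class character $\xi$ of a real quadratic field. We show that, for every large prime $p$ that splits in both fields, at least $p^{1/4-\eps}$ newforms $f$ of weight $2$ and level $p$ satisfy $L'(f,\chi,1)L(f,\xi,1)\neq0$. One further condition on $p$ is needed for certain pairs of characters of order dividing $8$. The proof uses no moments of $L$-functions. It pairs Heegner points with closed geodesics, with values in $\R/\Z$, and removes torsion by the Eichler--Shimura relation.
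\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be a prime and let $\mathcal F(p)$ be the set of normalized newforms of weight $2$ for $\Gamma_0(p)$, so that $\#\mathcal F(p)\sim p/12$. By a \emph{ring class character} of a quadratic field $K$ we mean a character $\chi$ of the narrow class group of an order of $K$. For $f\in\mathcal F(p)$ we write $L(f,\chi,s)$ for the Rankin--Selberg $L$-function of $f$ and the theta series of $\chi$, with centre $s=1$. If $p$ splits in $K$ and is prime to the conductor of $\chi$, the sign of the functional equation is $-1$ for imaginary $K$ and $+1$ for real $K$. One expects the order of vanishing at the centre to be $1$, respectively $0$, for almost all $f$, and hence also for several characters at once.

The study of non-vanishing in the family $\mathcal F(p)$ goes back to Duke \cite{Duke}. For twists by Dirichlet characters, simultaneous non-vanishing was obtained by Kowalski, Michel and VanderKam \cite{KMV1} for two twists, and by Michel and VanderKam \cite{MV} for three. For a single Rankin--Selberg $L$-function, non-vanishing for a positive proportion of $f$ was proved in \cite{KMV2}. Khan \cite{Khan} treated the product of a $\mathrm{GL}_3\times\mathrm{GL}_2$ and a $\mathrm{GL}_2$ $L$-function in prime level. For two distinct Rankin--Selberg $L$-functions there is a theorem of Hoffstein and Lee \cite{HL}, in which a Maass form varies in the spectral aspect. We are not aware of such a result for two non-quadratic ring class characters in the level aspect. In this paper we prove one when one field is imaginary and the other is real.

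Let $K_1$ be an imaginary and $K_2$ a real quadratic field, with ring class characters $\chi$ and $\xi$ respectively. Put $L:=K_1K_2$ and
\[
\omega:=(\chi\circ\Nm_{L/K_1})^{-1}\,(\xi\circ\Nm_{L/K_2}).
\]
We call a prime $p$ \emph{admissible} if it splits completely in $L$, and either $\omega^2\neq1$ or $\omega(\fP)=1$ for some prime $\fP$ of $L$ above $p$. Unless $\chi^8=1$ and $\xi^8=1$, every prime that splits in both fields is admissible (Remark~\ref{rem:adm}).

\begin{theorem}\label{thm:main}
Let $\eps>0$. If $p$ is an admissible prime that is large enough in terms of $\chi$, $\xi$ and $\eps$, then at least $p^{1/4-\eps}$ forms $f\in\mathcal F(p)$ satisfy
\[
L'(f,\chi,1)\,L(f,\xi,1)\neq0 .
\]
\end{theorem}

The discriminants and conductors are not assumed to be coprime. To put the exponent in context, note that the convexity bound for the product is $p^{1+\eps}$. Deducing Theorem~\ref{thm:main} from a first moment and pointwise bounds would therefore take a saving of $p^{1/4}$ over convexity, which is the Burgess exponent in both factors.

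When $\chi$ is trivial we can also say which factor of $L(f,\chi,s)$ vanishes. Let $\psi$ be the quadratic character of $K_1$. Put $e_\xi:=1$ if $\xi$ is trivial at the two real places of $K_2$, and $e_\xi:=-1$ otherwise.

\begin{theorem}\label{thm:three}
Let $\chi=1$ and $\eps>0$. For every large enough admissible prime $p$, at least $p^{1/4-\eps}$ forms $f\in\mathcal F(p)$ satisfy
\begin{enumerate}
\item $L(f,1)\,L'(f\otimes\psi,1)\,L(f,\xi,1)\neq0$, if $e_\xi=1$;
\item $L'(f,1)\,L(f\otimes\psi,1)\,L(f,\xi,1)\neq0$, if $e_\xi=-1$.
\end{enumerate}
\end{theorem}

For characters of order $3$ these are statements about the analytic rank $r(f/M):=\ord_{s=1}L(f/M,s)$ over cubic fields $M$.

\begin{corollary}\label{cor:cubic}
Let $M_1$ be a complex cubic field and $M_2$ a totally real non-Galois cubic field, with quadratic resolvents $K_1$ and $K_2$. For every large enough prime $p$ that splits in $K_1$ and $K_2$, each of the following holds for at least $p^{1/4-\eps}$ forms $f\in\mathcal F(p)$:
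\begin{enumerate}
\item $r(f/M_1)=r(f/\Q)+1$ and $r(f/M_2)=r(f/\Q)$;
\item $r(f/K_1)=1$ and $r(f/M_2)=0$.
\end{enumerate}
\end{corollary}

These results fall short of what is expected. They do not give a positive proportion of $\mathcal F(p)$, and the method applies only to dihedral forms and to admissible primes.

\subsection*{Outline of the proof}
By the formulas of Gross--Zagier and Waldspurger, we need many $f$ at which both a Heegner point and a cycle of closed geodesics have a non-zero component. Let $J$ be the Jacobian of $X_0(p)$. A homology class on $X_0(p)$ defines a character $J(\C)\to\R/\Z$, and we evaluate the character of the cycle on Hecke translates of the point. There are four steps.

\begin{itemize}
\item A non-zero value of this character does not by itself rule out torsion. We therefore first apply the operator $T_q-q-1$, which kills torsion, as in \cite{DKSS,DN} (Section~\ref{sec:pairing}).
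\item The character of a closed geodesic is, up to a small error, a finite sum of angles subtended by its lifts to the upper half-plane (Section~\ref{sec:potential}).
\item At Hecke translates of Heegner points these angles are the arguments of elements $\nu$ of a prime above $p$ in the third quadratic subfield of $L$. For suitable $T_n$ a single $\nu$ dominates, and its coefficient is multiplicative (Section~\ref{sec:angles}).
\item If there were few $f$, the pigeonhole principle would give a relation among the $T_\ell$ with coefficients $0,\pm1$ that is incompatible with these main terms (Section~\ref{sec:proof}).
\end{itemize}

The description of pairs of quadratic cycles by ideals of a biquadratic field comes from the work of Gross, Kohnen and Zagier \cite{GZ85,GKZ} on two imaginary fields. For two real fields see Rickards \cite{Rickards} and Bruinier, Li and M\"oller \cite{BLM}. Bounding the dimension of a quotient of $J$ from below through independent Hecke translates is familiar for the winding element, from Merel \cite{Merel} and VanderKam \cite{VanderKam}.

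\section{Notation and known results}\label{sec:notation}

Let $\OO_1\subset K_1$ and $\OO_2\subset K_2$ be the orders whose conductors are those of $\chi$ and $\xi$. Write $D_1<0<D_2$ for their discriminants, and put $D:=D_1D_2$ and $F:=\Q(\sqrt D)$. Let $H$ be the ring class field of $\OO_1$, let $u:=\#\OO_1^\times/2$, and let $U=\{\pm\epsilon_0^k:k\in\Z\}$, with $\epsilon_0>1$, be the group of units of norm $1$ in $\OO_2$. We have $e_\xi=\xi(\sqrt{D_2}\,\OO_2)$.

All number fields are subfields of $\C$. The non-trivial automorphisms of $L$ are complex conjugation, which fixes $K_2$, the automorphism $x\mapsto x'$ fixing $K_1$, and their product $\tau$, which fixes $F$. The order $\OO:=\OO_1\otimes\OO_2$ of $L$ has discriminant $D^2$, so $D\OO_L\subseteq\OO$. We identify ideals prime to $D$ in any of these orders with the corresponding ideals of the maximal order.

From now on $p\nmid D$ is admissible. We fix a prime $\fP$ of $L$ above $p$, with $\omega(\fP)=1$ if $\omega^2=1$, and put $\fp_1:=\overline\fP\cap\OO_1$ and $\fp_2:=\fP\cap\OO_2$. Then
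\begin{equation}\label{eq:primes}
\fp_1\OO=\overline\fP\,\fP^\tau,\qquad \fp_2\OO=\fP\,\overline\fP .
\end{equation}
Implied constants may depend on $\chi$, $\xi$ and $\eps$, but never on $p$.

Write $X:=X_0(p)$ and $Y_0:=Y_0(p)$. A complex point $x$ of $Y_0$ is a homothety class of pairs of lattices $\Lambda\supset\Lambda'$ of index $p$ in $\C$. Its \emph{height} $\hgt(x)$ is the covolume of $\Lambda$ divided by the square of the length of a shortest non-zero vector. For $p\nmid n$,
\[
T_n(\Lambda,\Lambda')=\sum_{[\Lambda_1:\Lambda]=n}(\Lambda_1,\Lambda'+p\Lambda_1).
\]
These operators generate a ring $\T$ of endomorphisms of $J$, and the eigenvalue maps $\lambda_f$ give an isomorphism $\T\otimes\C\simeq\C^{\mathcal F(p)}$.

For an invertible fractional ideal $\fa$ of $\OO_1$, the \emph{Heegner point} $y_\fa:=(\fa,\fa\fp_1)$ lies in $X(H)$ and depends only on the class of $\fa$. Embed $K_2$ in $\R^2$ by $b\mapsto(b,b')$, and for $z\in\HH$ define $\iota_z:\R^2\to\C$ by $\iota_z(s,t)=s+tz$. An invertible fractional ideal $\fb$ of $\OO_2$ gives a uniformization
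\[
x_\fb:\HH\to Y_0(\C),\qquad z\mapsto(\iota_z(\fb),\iota_z(\fb\fp_2)).
\]
Its group is the stabilizer $\Gamma_\fb\subset\SL_2(\R)$ of $(\fb,\fb\fp_2)$, a conjugate of $\Gamma_0(p)$, acting by the rule $\iota_z\circ g^{-1}\in\C^\times\iota_{gz}$. It contains $U$, and $\epsilon_0$ acts by $z\mapsto\epsilon_0^2z$. The image of the segment from $i$ to $i\epsilon_0^2$ is a \emph{closed geodesic} $\gamma_\fb$, which depends only on the narrow class of $\fb$.

We need the following results.

\begin{itemize}
\item (\emph{Gross--Zagier \cite{GZ86}; for arbitrary conductor \cite[Theorem 1.1]{CST}}) $L'(f,\chi,1)$ is a positive multiple of the N\'eron--Tate height of the $f$-component of $\sum_{[\fa]}\chi(\fa)[y_\fa-\infty]\in J(H)\otimes\C$. In particular it is non-zero if this component is non-zero.
\item (\emph{Waldspurger \cite{Waldspurger}; see \cite{Popa} for an explicit formula}) If $\sum_{[\fb]}\xi(\fb)\int_{\gamma_\fb}f(z)\,dz\neq0$, then $L(f,\xi,1)\neq0$. Indeed, this sum is a toric period of a vector in the automorphic representation of $f$.
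\item (\emph{Selberg \cite{Selberg}}) On the orthogonal complement of the constants in $L^2(Y_0(\C))$, the spectrum of the Laplacian lies in $[3/16,\infty)$.
\item (\emph{Katz \cite[Appendix]{Katz}}) If $q$ is an odd prime and $A/\Q_q$ is an abelian variety with good reduction, then $A(\Q_q)_{\mathrm{tors}}$ injects into $A(\F_q)$.
\end{itemize}

Call a prime $\ell\nmid2D$ \emph{special} if it splits completely in $H$ and in the ray class field of $L$ modulo $D$. By Chebotarev's theorem these primes have positive density. The character $\omega$ factors through the ray class group modulo $D$, so it is trivial on the primes above a special prime. For each special $\ell$ we choose a generator $\varpi_\ell\equiv1\pmod D$ of a prime of $L$ above $\ell$, and we put $\alpha_\ell:=\Nm_{L/F}\varpi_\ell$. Then $\varpi_\ell\in\OO$ and $\alpha_\ell\overline{\alpha_\ell}=\ell$. We fix two distinct special primes $q$ and $r$, assume that $p$ is larger than both, and set
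\[
A_q:=T_q-q-1 .
\]

\section{A pairing between points and cycles}\label{sec:pairing}

Since $J(\C)=H_1(X,\R)/H_1(X,\Z)$, the intersection product induces a pairing $J(\C)\times H_1(X,\Z)\to\R/\Z$ for which every element of $\T$ is self-adjoint. Let $R\subset\C$ be the ring generated by the values of $\chi$ and $\xi$, and put $R_\R:=R\otimes_\Z\R$. Extending scalars gives an $R$-bilinear pairing
\[
\pair{\cdot}{\cdot}:(J(\C)\otimes R)\times H_1(X,R)\to R_\R/R .
\]
We fix a Euclidean norm $|\cdot|_R$ on $R_\R$ and write $\|\cdot\|$ for the distance to $0$ in $R_\R/R$. Define
\[
P:=\sum_{[\fa]}[y_\fa-\infty]\otimes\chi(\fa),\qquad c:=\sum_{[\fb]}\gamma_\fb\otimes\xi(\fb),\qquad Q:=P-e_\xi\overline P ,
\]
where the bar is complex conjugation on $X$ and $J$, acting trivially on $R$. Conjugation takes $\gamma_\fb$ to $\gamma_{\sqrt{D_2}\fb}$, so $\overline c=e_\xi c$. It also reverses intersection numbers. Hence
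\begin{equation}\label{eq:two}
\pair{tQ}{c}=2\pair{tP}{c}\qquad(t\in\T).
\end{equation}

The algebra $\T\otimes R\otimes\Q$ is a product of number fields. Its homomorphisms to $\C$ correspond to pairs $(f,\sigma)$, with $f\in\mathcal F(p)$ and $\sigma:R\hookrightarrow\C$. Let $\Sigma$ be the set of pairs at which both $Q\in J(H)\otimes R\otimes\Q$ and $c\in H_1(X,R)\otimes\Q$ have a non-zero component. This set is stable under $\mathrm{Gal}(\overline\Q/\Q)$.

\begin{lemma}\label{lem:Sigma}
At least $\#\Sigma/\operatorname{rank}_\Z R$ forms $f\in\mathcal F(p)$ satisfy $L'(f,\chi,1)L(f,\xi,1)\neq0$. If $\chi=1$, these forms can be taken to have root number $e_\xi$.
\end{lemma}

\begin{proof}
The Galois group permutes the embeddings $\sigma$ transitively, so each occurs in $\Sigma$ equally often. Let $(f,\sigma)\in\Sigma$ with $\sigma$ the inclusion. The $f$-component of $Q$ is non-zero, hence so is that of $P$, and $L'(f,\chi,1)\neq0$. The $f$-component of $c$ is non-zero, so $c$ pairs non-trivially with $f(z)\,dz$ or with its complex conjugate. Waldspurger's theorem applies to $\xi$ in the first case and to $\xi^{-1}$ in the second, and $L(f,\xi,s)=L(f,\xi^{-1},s)$.

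If $\chi=1$, conjugation and the Atkin--Lehner involution $w_p$ both take $\sum y_\fa$ to $\sum(\fa,\fa\overline{\fp_1})$. As $[0-\infty]$ is torsion, $\overline P=w_pP$ up to torsion. Now $w_p$ acts on $f$ by minus the root number $\epsilon(f)$. So the $f$-component of $Q$ is $1+e_\xi\epsilon(f)$ times that of $P$, which forces $\epsilon(f)=e_\xi$.
\end{proof}

It remains to bound $\#\Sigma$ from below. The next proposition is our only link between $\Sigma$ and the pairing. The last paragraph of its proof is the argument of \cite[Proposition 2.6]{DN}, applied to a quotient of a power of $J$.

\begin{proposition}\label{prop:kill}
If $t\in\T$ satisfies $\lambda_f(t)=0$ for all $(f,\sigma)\in\Sigma$, then $\pair{A_qtQ}{c}=0$.
\end{proposition}

\begin{proof}
Let $I\subseteq\T\otimes R$ be the annihilator of $tc$. View $J\otimes R$ as an abelian variety over $\Q$, let $B$ be its abelian subvariety $I\cdot(J\otimes R)$, and put $A:=(J\otimes R)/B$. By self-adjointness $\pair{b}{tc}=0$ for all $b\in B(\C)$. So it suffices to show that $A_qQ$ maps to $0$ in $A$.

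Let $\mathbf e\in\T\otimes R\otimes\Q$ be the idempotent corresponding to the factors at which $tc$ is non-zero. By hypothesis $\mathbf eQ=0$ in $J(H)\otimes R\otimes\Q$. Hence there is an integer $N\geq1$ with $N\mathbf e\in\T\otimes R$ and $(N\mathbf e)Q=0$. As $N-N\mathbf e\in I$, we get $NQ\in B$. Thus the image of $Q$ in $A(H)$ is torsion.

The variety $A$ has good reduction at $q$. On its special fibre $T_q$ is the sum of Frobenius and Verschiebung, because this holds on $J\otimes R$ by the Eichler--Shimura relation. So $T_q$ acts on $A(\F_q)$ as $1+q$. Since $q$ is odd and splits completely in $H$, the group $A(H)_{\mathrm{tors}}$ injects into $A(\F_q)$, and is therefore killed by $A_q$.
\end{proof}

\section{The potential of a closed geodesic}\label{sec:potential}

Let $h$ be the characteristic function of $\{z\in\HH:\re z\leq0\}$, and let $\M$ be the operator that averages a function over hyperbolic discs of radius $1$. It commutes with isometries and fixes harmonic functions. For $j\geq1$ put
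\[
\phi(z):=h(z)-\frac{\arg z}{\pi},\qquad \phi_j:=h-\M^jh=\phi-\M^j\phi .
\]
These functions depend only on $\arg z\in(0,\pi)$.

We have $\M(y^s)=\mu(s)y^s$, where $y=\im z$ and $\mu(s)$ is the average of $y^s$ over the disc centred at $i$. On $[0,1]$ the function $\mu$ is strictly convex, with $\mu(0)=\mu(1)=1$. Therefore
\[
\kappa:=\max_{1/2\leq s\leq3/4}\mu(s)<1 .
\]
The operator $\M$ acts by $\mu(s)$ on every eigenfunction of the Laplacian with eigenvalue $s(1-s)$ \cite[\S1.8]{Iwaniec}, and $|\mu(s)|\leq\mu(\re s)$. By Selberg's theorem, $\M$ has norm at most $\kappa$ on the functions of mean zero in $L^2(Y_0(\C))$.

\begin{lemma}\label{lem:phi}
For all $z\in\HH$ and $j\geq1$:
\begin{enumerate}
\item $|\phi_j(z)|\leq\im z/|z|$;
\item $\phi_j(z)=0$ if $|z|>e^j\im z$;
\item $|\phi_j(z)-\phi(z)|\leq2\kappa^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $|\phi|=\frac1\pi\min(\arg z,\pi-\arg z)$ is superharmonic and is at most $\im z/(2|z|)$. Hence $|\M^j\phi|\leq\M^j|\phi|\leq|\phi|$, which gives (1). The distance $\rho$ from $z$ to the imaginary axis satisfies $\cosh\rho=|z|/\im z$, and $\M^jh(z)=h(z)$ if $\rho>j$. This gives (2). For (3), distinguishing $|w|\geq1$ from $|w|<1$ shows that
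\[
|\phi(w)|\leq(\im w/|w|)^{1/2}\leq(\im w)^{1/2}+(\im(-1/w))^{1/2}.
\]
The operator $\M$ multiplies both terms on the right by $\mu(1/2)\leq\kappa$. We may assume $|z|=1$, and then both terms are at most $1$ at $w=z$.
\end{proof}

\begin{proposition}\label{prop:potential}
For each $\fb$ there is a function $\Phi_\fb:Y_0(\C)\to\R$, extended additively to divisors, with the following properties.
\begin{enumerate}
\item $\pair{[E]}{\gamma_\fb}\equiv\Phi_\fb(E)\pmod\Z$ for every divisor $E$ of degree $0$ on $Y_0(\C)$.
\item For $x=x_\fb(z)$ and $j\geq1$,
\[
\Phi_\fb(x)=\sum_{g\in U\backslash\Gamma_\fb}\phi_j(gz)+O\bigl(\kappa^j\hgt(x)^{1/2}\bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The lifts of $\gamma_\fb$ to $\HH$ are the geodesics $g^{-1}(i\R_{>0})$, $g\in U\backslash\Gamma_\fb$, and they form a locally finite family. Fix $z_0\in\HH$ and put
\[
S(z):=\sum_{g\in U\backslash\Gamma_\fb}\bigl(h(gz)-h(gz_0)\bigr)\in\Z .
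\]
For $g_1\in\Gamma_\fb$, reindexing the sum shows that $S(z)-S(g_1z)$ does not depend on $z$. For general $z$ it counts with signs the crossings of a path from $z$ to $g_1z$ with the lifts. So it is the intersection number of the corresponding loop with $\gamma_\fb$.

Take the real harmonic $1$-form on $X(\C)$ whose integral over each cycle is its intersection number with $\gamma_\fb$. Let $G$ be a primitive of its pull-back to $\HH$. Then $G+S$ is $\Gamma_\fb$-invariant and defines a function $\Phi_\fb$ on $Y_0(\C)$. It is bounded, because near a cusp $S$ is constant and $G$ has a limit. We normalize $G$ so that $\Phi_\fb$ has mean zero. Property (1) holds because $S$ takes integer values.

Since $G$ is harmonic,
\begin{equation}\label{eq:Phi}
(\Phi_\fb-\M^j\Phi_\fb)(x)=(S-\M^jS)(z)=\sum_{g\in U\backslash\Gamma_\fb}\phi_j(gz).
\end{equation}
We have to bound $\M^j\Phi_\fb(x)$. A disc of radius $1$ centred above $x$ maps to $\SL_2(\Z)\backslash\HH$, and so to $Y_0(\C)$, with multiplicity $O(\hgt(x))$. By the Cauchy--Schwarz inequality,
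\[
|\M^j\Phi_\fb(x)|\ll\hgt(x)^{1/2}\|\M^{j-1}\Phi_\fb\|_2\ll\hgt(x)^{1/2}\kappa^j\|\Phi_\fb\|_2 .
\]
Moreover $(1-\kappa)\|\Phi_\fb\|_2\leq\|\Phi_\fb-\M\Phi_\fb\|_2$. The function $\phi_1$ is bounded by $1$, and modulo $U$ its support is covered by $O(1)$ discs of radius $1$. The heights of their centres do not involve $\fp_2$, so they are $O(1)$. Now \eqref{eq:Phi} with $j=1$ gives $\|\Phi_\fb-\M\Phi_\fb\|_2\ll1$, which proves (2).
\end{proof}

For $p\nmid n$ we put
\[
\Psi(n):=\sum_{[\fa],[\fb]}\chi(\fa)\xi(\fb)\,\Phi_\fb(T_ny_\fa)\in R_\R .
\]
The divisor $A_q(\infty)$ is zero. Hence \eqref{eq:two} and Proposition~\ref{prop:potential}(1) give, for $n$ prime to $pq$,
\begin{equation}\label{eq:Psi}
\pair{A_qT_nQ}{c}\equiv2\Psi(qn)-2(q+1)\Psi(n)\pmod R .
\end{equation}

\section{The angles at Heegner points}\label{sec:angles}

We identify $L$ with $\Hom_\Q(K_1,K_2)$ by letting $\beta\in L$ act as
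\[
x\mapsto\Tr_{L/K_2}\bigl(\beta x/\sqrt{D_1}\bigr).
\]
The dual of $\fa$ for the trace form is $\fa^{-1}/\sqrt{D_1}$, so $\Hom_\Z(\fa,\fb)$ is the invertible $\OO$-ideal $\fa^{-1}\fb$. By \eqref{eq:primes}, the maps that also send $\fa\fp_1$ into $\fb\fp_2$ form the ideal
\[
\fa^{-1}\fb\,(\OO\cap\fp_1^{-1}\fp_2)=\fa^{-1}\fb\fP .
\]

By a \emph{triple} we mean $(\fa,\fb,\beta)$ with $\fa,\fb$ as above and $0\neq\beta\in\fa^{-1}\fb\fP$. We declare it equivalent to $(k_1\fa,k_2\fb,k_1^{-1}k_2\beta)$ for $k_1\in K_1^\times$ and $k_2\in K_2^\times$ of positive norm. The \emph{weight} $\chi(\fa)\xi(\fb)$, the \emph{invariant} $\nu$ and the \emph{ideal} $\fc$ of a triple, where
\[
\nu:=\frac{\Nm\fa}{\Nm\fb}\,\Nm_{L/F}\beta\in F^\times,\qquad \fc:=\beta\fa\fb^{-1}\fP^{-1}\subseteq\OO ,
\]
depend only on its equivalence class. They satisfy
\begin{equation}\label{eq:norm}
\fc\,\fc^\tau\,\fP\fP^\tau=\nu\OO .
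\end{equation}
In particular $\nu$ lies in $\fP\cap\OO_F$. We put
\[
n(\nu):=\frac{2\im\nu}{\sqrt{|D|}},\qquad\theta(\nu):=\frac{\arg\nu}{\pi}\in\R/\Z ,
\]
and we let $a(\nu)\in R$ be $u$ times the sum of the weights of the classes of triples with invariant $\nu$. The sum is finite by Lemma~\ref{lem:coeff} below. Multiplying $\fb$ and $\beta$ by $\sqrt{D_2}$ changes the sign of the invariant, so
\begin{equation}\label{eq:sign}
a(-\nu)=e_\xi\,a(\nu).
\end{equation}

\begin{lemma}\label{lem:geom}
Let $(\fa,\fb,\beta)$ be a triple with invariant $\nu$. The determinant of $\beta:\fa\to\fb$ in positively oriented bases is $n(\nu)$. If it is positive, the unique $z\in\HH$ for which $\iota_z\circ\beta$ is $\C$-linear is a positive multiple of $-\overline\nu$.
\end{lemma}

\begin{proof}
As a map $\C\to\R^2$, $\beta$ is $x\mapsto2|D_1|^{-1/2}(\im\beta x,\im\beta'x)$. Its determinant is $4|D_1|^{-1}\im(\beta\overline{\beta'})$, and $\beta\overline{\beta'}=\Nm_{L/F}\beta$. The covolumes of $\fa$ and $\fb$ are $\frac12\sqrt{|D_1|}\Nm\fa$ and $\sqrt{D_2}\Nm\fb$, which gives the first claim. The map $x\mapsto\im\beta x+z\im\beta'x$ is $\C$-linear exactly when $\overline\beta+z\overline{\beta'}=0$, that is, when $z=-\overline{\Nm_{L/F}\beta}/|\beta'|^2$.
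\end{proof}

\begin{lemma}\label{lem:coeff}
\begin{enumerate}
\item Two triples with the same invariant and the same ideal are equivalent. There are $O(|\nu|^\eps)$ classes of triples with invariant $\nu$.
\item Let $\beta\in\OO$ satisfy $\beta\OO_L=\fP\prod_i\fQ_i^{e_i}$. Assume that the $\fQ_i$ are primes of degree $1$ not dividing $D$, lying above distinct primes of $F$. Then
\[
a(\Nm_{L/F}\beta)=u\prod_i\bigl(1+\omega(\fQ_i)+\dots+\omega(\fQ_i)^{e_i}\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) First we show that every $x\in L^\times$ with $xx^\tau\in\Q$ lies in $K_1^\times K_2^\times$. Conjugating $xx^\tau$ gives $x\overline{x'}=\overline x\,x'$, so $x/x'$ is real. It is thus an element of norm $1$ of $K_2$, and by Hilbert's Theorem 90 it equals $k/k'$ for some $k\in K_2^\times$. Then $x/k\in K_1$.

Let $(\fa_1,\fb_1,\beta_1)$ and $(\fa_2,\fb_2,\beta_2)$ have the same invariant and ideal. Then $\Nm_{L/F}(\beta_1/\beta_2)$ is a positive rational number. So $\beta_1/\beta_2=k_2/k_1$ with $k_i\in K_i^\times$ and $\Nm k_2>0$, and we may assume $\beta_1=\beta_2$. Put $\mathfrak r:=\fa_1\fa_2^{-1}$ and $\mathfrak s:=\fb_1\fb_2^{-1}$. Equality of the ideals says that $\mathfrak r\otimes\OO_2=\OO_1\otimes\mathfrak s$ in $K_1\otimes K_2$. Write $\mathfrak s\cap\Q=v\Z$. Intersecting with $K_1$ gives $\mathfrak r=v\OO_1$, and then $\mathfrak s=v\OO_2$. So the triples are equivalent.

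Extension of invertible fractional ideals from $\OO$ to $\OO_L$ has finite kernel, and $\fc\OO_L$ divides $\nu$ by \eqref{eq:norm}. The count now follows from the divisor bound.

(2) Put $\nu:=\Nm_{L/F}\beta$. By \eqref{eq:norm}, the ideal of a triple with invariant $\nu$ is prime to $D$ and has the form
\[
\prod_i\fQ_i^{e_i-s_i}(\fQ_i^\tau)^{s_i},\qquad0\leq s_i\leq e_i .
\]
Put $\fa_i:=\Nm_{L/K_1}\fQ_i^\tau$ and $\fb_i:=\Nm_{L/K_2}\fQ_i$. These ideals have the same norm, and
\[
\fa_i\OO=\fQ_i^\tau\overline{\fQ_i},\qquad\fb_i\OO=\fQ_i\overline{\fQ_i},\qquad\chi(\fa_i)\xi(\fb_i)=\omega(\fQ_i).
\]
Hence $(\prod\fa_i^{s_i},\prod\fb_i^{s_i},\beta)$ is a triple with invariant $\nu$, with the displayed ideal, and with weight $\prod\omega(\fQ_i)^{s_i}$. By (1) these triples represent each class exactly once.
\end{proof}

\begin{proposition}\label{prop:angle}
Let $\nu$ be the invariant of a triple, with $\im\nu>0$ and $|\nu|\leq p/2$. Then $n(\nu)$ is a positive integer less than $p$, and
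\[
\Psi(n(\nu))\equiv a(\nu)\,\theta(\nu)+O\bigl(|\nu|\,p^{-1+\eps}\bigr)\pmod R .
\]
\end{proposition}

\begin{proof}
The number $n:=n(\nu)$ is an integer by Lemma~\ref{lem:geom}, and $0<n<p$. Choose $j\ll\log p$ with $\kappa^j\leq p^{-4}$. The divisor $T_ny_\fa$ consists of at most $n^2$ points, each of height $O(n)$. So the error terms of Proposition~\ref{prop:potential}(2) contribute $O(p^{-1})$ to $\Psi(n)$.

The cosets $U\backslash\Gamma_\fb$ correspond to the orientation-preserving isomorphisms from a pair of lattices representing $x=x_\fb(z)$ to $(\fb,\fb\fp_2)$, taken modulo $U$. The isomorphism attached to $g$ is $g\circ\iota_z^{-1}$, and $gz$ is the point $w$ for which its composite with $\iota_w$ is $\C$-linear. As $x$ runs through $T_ny_\fa$, the restrictions of these isomorphisms to $\fa$ run once through the $\beta\in\fa^{-1}\fb\fP$ of determinant $n$. For fixed $\fa$ and $\fb$, an equivalence class of triples is a set $\OO_1^\times U\beta$, which consists of $u$ orbits of $U$. By Lemma~\ref{lem:geom},
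\[
\Psi(n)=\sum_{\nu_1:\ n(\nu_1)=n}a(\nu_1)\,\phi_j(-\overline{\nu_1})+O(p^{-1}).
\]

Every invariant $\nu_1$ in this sum differs from $\nu$ by an element of $\fP\cap\Q=p\Z$. For $\nu_1=\nu+kp$ with $k\neq0$ we have $|\nu_1|\geq|k|p/2$. By Lemma~\ref{lem:phi}(2) only $|k|\leq p^{O(1)}$ contribute. By Lemmas~\ref{lem:phi}(1) and~\ref{lem:coeff}(1), these terms add up to
\[
\ll p^{\eps/2}\sum_{1\leq k\leq p^{O(1)}}\frac{|\nu|}{kp}\ll|\nu|\,p^{-1+\eps}.
\]
For the remaining term, Lemma~\ref{lem:phi}(3) gives $\phi_j(-\overline\nu)=\phi(-\overline\nu)+O(p^{-4})$, and $\phi(-\overline\nu)\equiv\theta(\nu)\pmod\Z$.
\end{proof}

\section{The test operators and the proof of the main theorem}\label{sec:proof}

Admissibility is used only in the following lemma.

\begin{lemma}\label{lem:start}
There is $\beta_0\in\OO$ with $\beta_0\OO_L=\fP\fQ_1\fQ_2$, where $\fQ_1,\fQ_2$ are primes of degree $1$ taken from a finite set independent of $p$, lie above distinct rational primes not dividing $qrD$, and satisfy $\omega(\fQ_i)\neq-1$.
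\end{lemma}

\begin{proof}
In every ray class of $L$ modulo $D$ fix two primes of degree $1$, in such a way that all the chosen primes lie above distinct rational primes not dividing $qrD$. It suffices to find classes $g_1,g_2$ with $g_1g_2[\fP]=1$ and $\omega(g_i)\neq-1$, because a generator $\beta_0\equiv1\pmod D$ lies in $\OO$. If $\omega(\fP)\neq-1$, take $g_1=1$. Otherwise $\omega^2\neq1$ by the choice of $\fP$, and we take any $g_1$ with $\omega(g_1)\neq\pm1$.
\end{proof}

Put $\nu_0:=\Nm_{L/F}\beta_0$. Then $|\nu_0|^2=\Nm_{L/\Q}\beta_0\ll p$. By Lemma~\ref{lem:coeff}(2), $a(\nu_0)$ is non-zero and lies in a finite set independent of $p$.

Let $0<\eps<1/100$, put $Y:=p^{1/4-\eps}$, and let $\cL_0$ be the set of special primes in $(Y,2Y]$. We assume from now on that $p$ is large. In particular $\#\cL_0\gg Y/\log p$, and the primes in $\cL_0$ exceed $q$, $r$ and the norms of $\fQ_1,\fQ_2$.

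\begin{proposition}\label{prop:test}
There is a constant $\eta>0$, independent of $p$, with the following property. For every $\ell\in\cL_0$ there are a positive integer $n_\ell\ll\sqrt{pY}$, prime to $pq\ell$, and an element $x_\ell\in R_\R/R$ with $\|x_\ell\|\geq\eta$, such that for all $m\in\cL_0$ not dividing $n_\ell$,
\[
\pair{A_qT_mT_{n_\ell}Q}{c}=(4-\delta_{\ell m})\,x_\ell+E_{\ell m},
\]
where $\delta_{\ell m}$ is the Kronecker symbol and $E_{\ell m}\in R_\R$ satisfies $|E_{\ell m}|_R\ll Y^{3/2}p^{-1/2+\eps}$.
\end{proposition}

\begin{proof}
For an invariant $\nu$ put $x(\nu):=2(2-q)\,a(\nu)\,\theta(\nu)\in R_\R/R$. Consider
\[
\nu^{(1)}:=\nu_0\alpha_q\alpha_\ell,\qquad\nu^{(2)}:=\nu_0\alpha_q\alpha_\ell\alpha_r .
\]
By Lemma~\ref{lem:coeff}(2) we have $a(\nu^{(1)})=4a(\nu_0)$ and $a(\nu^{(2)})=8a(\nu_0)$. Therefore
\[
x(\nu^{(2)})-2x(\nu^{(1)})=16(2-q)\,a(\nu_0)\,\theta(\alpha_r).
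\]
The elements $\alpha_r$ and $\overline{\alpha_r}$ generate different ideals, so $\theta(\alpha_r)$ is irrational. Hence the right side is non-zero, and it takes only finitely many values as $p$ varies. So there is $\eta>0$, independent of $p$ and $\ell$, such that $\|x(\nu^{(i)})\|\geq\eta$ for $i=1$ or $i=2$.

For this $i$, the element $\nu^{(i)}$ is divisible by $\alpha_q$ and $\alpha_\ell$, while its complex conjugate is divisible by neither. In particular it is not real. Let $\nu_\ell:=\pm\nu^{(i)}$, with the sign chosen so that $\im\nu_\ell>0$, and put $n_\ell:=n(\nu_\ell)$ and $x_\ell:=x(\nu_\ell)$. By \eqref{eq:sign} we have $\|x_\ell\|\geq\eta$. Since $|\nu_\ell|\ll\sqrt{pY}$, we have $n_\ell\ll\sqrt{pY}$ and $p\nmid n_\ell$. Since $\nu_\ell-\overline{\nu_\ell}=n_\ell\sqrt D$, the integer $n_\ell$ is prime to $q\ell$.

Multiplying $\beta$ by $\varpi_m\overline{\varpi_m}$ multiplies $\Nm_{L/F}\beta$ by $m$. The part of the product in Lemma~\ref{lem:coeff}(2) that comes from primes above $m$ changes from $1$ to $2\cdot2$ if $m\neq\ell$, and from $2$ to $3\cdot2$ if $m=\ell$. The second computation also applies to $q$. Together with \eqref{eq:sign} this gives
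\[
a(m\nu_\ell)=(4-\delta_{\ell m})\,a(\nu_\ell),\qquad a(qm\nu_\ell)=3\,a(m\nu_\ell).
\]
Both $m\nu_\ell$ and $qm\nu_\ell$ have the same argument as $\nu_\ell$, and their absolute values are $O(Y^{3/2}p^{1/2})$, hence at most $p/2$. If $m\nmid n_\ell$, then $T_mT_{n_\ell}=T_{mn_\ell}$. The claim now follows from \eqref{eq:Psi} with $n=mn_\ell$ and Proposition~\ref{prop:angle}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:three}]
By Lemma~\ref{lem:Sigma}, and because $\eps$ is arbitrary, it is enough to prove that $\#\Sigma\gg Y/(\log p)^2$.

Since $n_\ell<Y^3$, at most two primes of $\cL_0$ divide $n_\ell$, and $\ell$ is not one of them. The graph on $\cL_0$ that joins $\ell$ to the prime divisors of $n_\ell$ thus has average degree at most $4$. By Tur\'an's theorem there is a subset $\cL\subseteq\cL_0$ of size $k\geq\#\cL_0/5$ such that $m\nmid n_\ell$ for all $\ell,m\in\cL$. We have $Y/\log p\ll k\leq Y$.

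For $v\in\Z^\cL$ put
\[
t(v):=\sum_{m\in\cL}v_mT_m,\qquad W(v):=\sum_{\ell\in\cL}\Bigl|\sum_{m\in\cL}v_mE_{\ell m}\Bigr|_R^2 .
\]
The mean of $W$ on $\{\pm1\}^\cL$ is
\[
W_0:=\sum_{\ell,m\in\cL}|E_{\ell m}|_R^2\ll k^2Y^3p^{-1+2\eps}\leq kp^{-2\eps}.
\]
So the set $V$ of those $v\in\{\pm1\}^\cL$ with $W(v)\leq2W_0$ has at least $2^{k-1}$ elements.

Divide $V$ into classes according to the integer $\sum_mv_m$ and the vector $(\lambda_f(t(v)))_{(f,\sigma)\in\Sigma}$. The entries of this vector are real and at most $3Y^2$ in absolute value. Two distinct such vectors differ by at least $1$ in some entry, because $\Sigma$ is Galois stable and a non-zero algebraic integer has a conjugate of absolute value at least $1$. Hence there are at most $(k+1)(6Y^2+1)^{\#\Sigma}$ classes.

Let $v,v'$ lie in the same class and put $d:=(v-v')/2\in\{0,\pm1\}^\cL$. Then $\sum_md_m=0$, and $W(d)\leq2W_0$ because $W^{1/2}$ is a seminorm. For each $\ell\in\cL$, Proposition~\ref{prop:kill} applies to $t(d)T_{n_\ell}$. Combining it with Proposition~\ref{prop:test} gives
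\[
0=\pair{A_q\,t(d)\,T_{n_\ell}Q}{c}=-d_\ell x_\ell+\sum_{m\in\cL}d_mE_{\ell m}\qquad\text{in }R_\R/R .
\]
Every $\ell$ with $d_\ell\neq0$ therefore contributes at least $\eta^2$ to $W(d)$. So $v$ and $v'$ differ in at most $2W_0/\eta^2\leq k/10$ places. It follows that each class has at most $\sum_{i\leq k/10}\binom ki\leq2^{k/2}$ elements. We conclude that
\[
2^{k/2-1}\leq(k+1)(6Y^2+1)^{\#\Sigma},
\]
and so $\#\Sigma\gg k/\log p\gg Y/(\log p)^2$.
\end{proof}

\begin{remark}\label{rem:adm}
View $\chi$ and $\xi$ as Galois characters, and suppose that $\omega^2=1$. Then $\chi^2=\xi^2$ on $\mathrm{Gal}(\overline\Q/L)$. Conjugation by an element that fixes $K_1$ but not $K_2$ preserves $\chi$ and inverts $\xi$. So $\chi^4=\xi^4=1$ on $\mathrm{Gal}(\overline\Q/L)$, and hence $\chi^8=1$ and $\xi^8=1$. For all other pairs, every prime that splits in $L$ is admissible. For a split prime that is not admissible, the product in Lemma~\ref{lem:coeff}(2) vanishes whenever $\beta\equiv1\pmod D$, and our argument gives nothing.
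\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:cubic}]
The Galois closures of $M_1$ and $M_2$ are cut out over $K_1$ and $K_2$ by ring class characters $\chi$ and $\xi$ of order $3$. We have
\[
L(f/M_1,s)=L(f,s)L(f,\chi,s),\qquad L(f/M_2,s)=L(f,s)L(f,\xi,s).
\]
As $\xi$ has order $3$, we have $e_\xi=1$, and by Remark~\ref{rem:adm} the prime $p$ is admissible both for $(\chi,\xi)$ and for $(1,\xi)$. Part (1) follows from Theorem~\ref{thm:main}, and part (2) from Theorem~\ref{thm:three}(1).
\end{proof}

\end{document}
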